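\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Km}{K_{\min}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\newcommand\blfootnote[1]{\begingroup
\renewcommand\thefootnote{}\footnote{#1}
\addtocounter{footnote}{-1}\endgroup}

\begin{document}

\title{Rigidity of nonnegatively curved submanifolds via the
curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Vlachos on compact
submanifolds of space forms whose sectional curvature is bounded
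below in terms of the mean curvature. Such a submanifold, if
oriented, is a topological sphere in dimensions $n\geq5$, and is a
smooth sphere or the standardly embedded $\CP^2$ in dimension four.
The new ingredient is an elementary eigenvalue estimate. It shows
that the four-dimensional pinching condition makes the curvature
operator nonnegative, and its equality case yields the standard
embedding.
\end{abstract}
\blfootnote{2020 \textit{Mathematics Subject Classification}:
53C20, 53C40, 53C42.}
\blfootnote{\textit{Key words}: Sectional and mean curvature,
curvature operator, sphere theorem, standard embedding.}

\section{Introduction}

A lower bound on the sectional curvature of a compact submanifold
of a space form can determine its topology, and sometimes the
immersion itself. For minimal submanifolds of spheres, results of
this kind go back to Yau \cite{Y} and Itoh \cite{I}; see also
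\cite{GX1}. When the mean curvature is arbitrary, strict lower
bounds lead to sphere theorems, as in \cite{ER,GX2}. Vlachos
\cite{V1} allowed equality in the bound and found that the complex
projective plane then appears as the only exception. The purpose of
this note is to give a simpler proof of his theorem.

Manifolds are connected, and $\Q_c^{n+m}$ denotes the complete
simply connected space of constant curvature $c$. For an isometric
immersion $f\colon M^n\to\Q_c^{n+m}$ with second fundamental form
$\a_f$, let $H=\frac1n\|\mathrm{tr}\,\a_f\|$ be the mean curvature.
We write $\Km(x)$ for the least sectional curvature of $M^n$ at $x$,
and $\CP^2_r$ for the complex projective plane with constant
holomorphic curvature $4/(3r^2)$.

\begin{theorem}[Vlachos \cite{V1}]\label{main}
Let $M^n$, $n\geq4$, be a compact oriented Riemannian manifold, and
let $f\colon M^n\to\Q_c^{n+m}$, $c\geq0$, be an isometric immersion
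such that everywhere
\begin{equation}\label{pinch}
\Km\geq
\begin{cases}
\frac12\left(c+\frac n4H^2\right)&\text{if } n\geq5,\\[1mm]
\frac13\left(c+H^2\right)&\text{if } n=4.
\end{cases}\tag{$\ast$}
\end{equation}

\noindent $(i)$ For $n\geq5$, the manifold $M^n$ is homeomorphic to
$\Sf^n$.
\vspace{1ex}

\noindent $(ii)$ For $n=4$, if $M^4$ is not diffeomorphic to
$\Sf^4$, then \eqref{pinch} is an equality everywhere, $H$ is
constant, and $M^4$ is isometric to $\CP^2_r$ with
$r=1/\sqrt{c+H^2}$. Moreover, $f=j\circ g$, where
$g\colon\CP^2_r\to\Sf^7(r)$ is the standard embedding and
$j\colon\Sf^7(r)\to\Q_c^{4+m}$ is an umbilical inclusion.
\end{theorem}

For $n\geq5$ we use, as in \cite{V1}, the homology vanishing theorem
of Lawson and Simons. Applying it to cyclic covers removes the
fundamental group at once, so Sjerve's theorem on homology spheres
covered by spheres is no longer needed.

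The main simplification is in dimension four. The proof in \cite{V1}
shows that the isotropic curvature is nonnegative, finds a normal
form for $\a_f$ in the equality case, and diagonalizes the
Bochner--Weitzenb\"ock operator. It then goes through the cases
provided by the theorems of Micallef--Moore \cite{MM},
Micallef--Wang \cite{MW} and Brendle--Schoen \cite{BS}, and ends with
Ferus' classification of symmetric submanifolds \cite{F}. We replace
these steps by one inequality, Proposition~\ref{key}, which gives the
stronger conclusion that the \emph{curvature operator} is
nonnegative. By Hamilton's theorem of 1986 \cite{Ha}, $M^4$ is then a
sphere or has a K\"ahler universal cover. In the K\"ahler case, the
same inequality shows that the second fundamental form is invariant
under the complex structure, and the immersion is identified by
computing its chords.

We are not aware of an earlier occurrence of Proposition~\ref{key}.
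Its proof tests the curvature operator on suitable decomposable
2-vectors, in the spirit of Berger's curvature estimates and of
Thorpe \cite{T}; a related test gives the isotropic curvature bound
in \cite{V1}. Nonnegativity of the curvature operator also arises in
\cite{V2}, under a different pinching condition. In the K\"ahler
case we borrow Ferus' argument \cite{F} that the second fundamental
form is parallel, and the idea of recognizing the standard embedding
by its circular geodesics from Little \cite{L} and Sakamoto
\cite{Sa}; both steps are proved below. The final descent from the
universal cover by injectivity is also used in \cite{CW}.

\section{The case $n\geq5$}

We use two known results. The first is due to Lawson and Simons
\cite{LS} and Xin \cite{X}; the version that asks for strictness at
only one point is due to Elworthy and Rosenberg \cite[p.~71]{ER}.
Given an orthonormal tangent basis $\{e_i\}$, we write
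$K_{ij}=K(e_i\wedge e_j)$ and, in this section,
$\a_{ij}=\a_f(e_i,e_j)$.

\begin{theorem}[\cite{ER,LS,X}]\label{ls}
Let $f\colon M^n\to\Q_c^{n+m}$, $c\geq0$, be an isometric immersion
with $M^n$ compact, and fix $1\leq p\leq n-1$. Suppose that
$$
\Theta_p=\sum_{i\leq p<j}
\big(2\|\a_{ij}\|^2-\<\a_{ii},\a_{jj}\>-c\big)
$$
is nonpositive for all orthonormal bases at all points, and negative
for all orthonormal bases at some point. Then $H_p(M^n;\Z)=0$.
\end{theorem}

\begin{theorem}[Yau \cite{Y}]\label{yau}
A compact oriented minimal submanifold of codimension $m\geq1$ in
the unit sphere with $\Km\geq\frac{m-1}{2m-1}$ is totally geodesic,
a standard product of two spheres, or the Veronese surface.
\end{theorem}

The following standard observation, also made in \cite{V1}, serves
in all dimensions.

\begin{lemma}\label{finite}
Under the assumptions of Theorem~\ref{main}, $\pi_1(M^n)$ is finite.
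\end{lemma}

\begin{proof}
Since $\Km\geq0$, the Cheeger--Gromoll theorem \cite{CG} splits the
universal cover isometrically into a compact factor and a Euclidean
one. Euclidean space has no compact minimal submanifolds, so
$c+H^2>0$ at some point. There $\Km>0$, and hence the Euclidean
factor is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\geq5$]
If $H\equiv0$, then $c>0$ and $\Km\geq c/2$. After rescaling,
Theorem~\ref{yau} shows that $f$ is totally geodesic, so $M^n$ is a
round sphere.

Suppose that $H\not\equiv0$, and let $2\leq p\leq n-2$. Put
$u=\sum_{i\leq p}\a_{ii}$ and $v=\sum_{j>p}\a_{jj}$, so that
$\<u,v\>\leq\frac14\|u+v\|^2=\frac14n^2H^2$. As in \cite{V1}, the
Gauss equation and \eqref{pinch} give
$$
\Theta_p=\sum_{i\leq p<j}(c-2K_{ij})+\<u,v\>
\leq\frac n4\big(n-p(n-p)\big)H^2 .
$$
Since $p(n-p)>n$, Theorem~\ref{ls} applies to $M^n$ and to each of
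its finite covers $N$. Thus
\begin{equation}\label{van}
H_p(N;\Z)=0,\qquad 2\leq p\leq n-2.
\end{equation}

Let $G$ be a cyclic subgroup of the finite group $\pi_1(M^n)$, and
let $N$ be the cover with $\pi_1(N)=G$. By universal coefficients,
Poincar\'e duality and \eqref{van},
$$
G\cong\mathrm{Ext}(H_1(N;\Z),\Z)\subset H^2(N;\Z)
\cong H_{n-2}(N;\Z)=0 .
$$
So $M^n$ is simply connected, and its homology also vanishes in
degrees $1$ and $n-1$. It is therefore a homotopy sphere, and is
homeomorphic to $\Sf^n$ by Smale's theorem \cite{Sm}.
\end{proof}

\section{Background}

\subsection{The curvature operator in dimension four}

The curvature operator $\cR$ of $M^4$ is the self-adjoint
endomorphism of $\Lambda^2T_xM$ defined by
$\<\cR(X\wedge Y),Z\wedge W\>=\<R(X,Y)W,Z\>$. For an orthonormal
basis $\{e_i\}$, the 2-vectors $e_{ij}=e_i\wedge e_j$, $i<j$, are
orthonormal and $\<\cR e_{ij},e_{ij}\>=K_{ij}$.

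We need two facts from linear algebra. First, the normal form of a
skew-symmetric matrix shows that every nonzero 2-vector is a
multiple of $e_{12}-te_{34}$, with $0\leq t\leq1$, for some
orthonormal basis (of either orientation). Second, a 2-vector
$\zeta$ with $\zeta\wedge\zeta=0$ is decomposable, and so
\begin{equation}\label{dec}
\<\cR\zeta,\zeta\>\geq\Km\|\zeta\|^2\qquad
\text{whenever }\zeta\wedge\zeta=0 .
\end{equation}

\begin{theorem}[Hamilton {\cite[Theorem 1.3]{Ha}}]\label{ham}
A compact four-manifold with $\cR\geq0$ is diffeomorphic to a
quotient of $\Sf^4$, $\CP^2$, $\Sf^2\times\Sf^2$, $\Sf^3\times\R$,
$\Sf^2\times\R^2$ or $\R^4$ by a group of fixed point free
isometries of the standard metric.
\end{theorem}

By the Bochner formula, harmonic forms on a compact manifold with
$\cR\geq0$ are parallel \cite{GM}. On an oriented four-manifold, a
nonzero parallel 2-form has a nonzero self-dual or anti-self-dual
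part. That part is parallel and, after scaling, has the form
$e_{12}\pm e_{34}$ at each point, so it defines a parallel orthogonal
complex structure. Hence \emph{a compact oriented four-manifold with
$\cR\geq0$ and second Betti number $b_2>0$ is K\"ahler}.

\subsection{The standard embedding}

Identify $\R^8$ with the traceless Hermitian $3\times3$ matrices,
with inner product $\mathrm{tr}(AB)$. The standard embedding
$g\colon\CP^2_r\to\Sf^7(r)\subset\R^8$ is
$$
g([z])=r\sqrt{3/2}\,\big(zz^*-\tfrac13I\big),\qquad
z\in\mathbb C^3,\ \|z\|=1 .
$$
Its image spans $\R^8$ affinely, because the matrices $zz^*$ span
the Hermitian matrices. If $|z^*w|=\cos\theta$ with
$0\leq\theta\leq\pi/2$, then $[z]$ and $[w]$ are at distance
$\sqrt3\,r\theta$ in $\CP^2_r$, while
$\|zz^*-ww^*\|^2=2\sin^2\theta$. So, with $d$ the distance of
$\CP^2_r$,
\begin{equation}\label{chord}
\|g(x)-g(y)\|=\frac2\kappa\sin\frac{\kappa\,d(x,y)}2,
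\qquad\text{where }\kappa^2=\frac4{3r^2}.
\end{equation}

\section{Proof of Theorem \ref{main} for $n=4$}

We regard $\Q_c^{4+m}$ as a Euclidean space or as a round sphere
centered at the origin of one, and write $F\colon M^4\to\R^N$ for the
resulting immersion. From now on $\a$ is the second fundamental form
of $F$, and $\a_{ij}=\a(e_i,e_j)$. The mean curvature $h$ of $F$
satisfies $h^2=c+H^2$, so \eqref{pinch} reads $3\Km\geq h^2$.

The next inequality is the core of the proof. It does not assume
\eqref{pinch}.

\begin{proposition}\label{key}
Let $\{e_i\}$ be an orthonormal basis of $T_xM$. Suppose that
$\xi=e_{12}-te_{34}$, with $0<t\leq1$, is an eigenvector of $\cR$
with eigenvalue $\mu\leq\Km(x)$. Then, at $x$,
$$
8\mu\geq4\big(3\Km-h^2\big)+\|\a_{13}-\a_{24}\|^2 .
$$
\end{proposition}

\begin{proof}
Put $k=\Km(x)$ and
$$
\sigma=K_{13}+K_{14}+K_{23}+K_{24},\qquad
\rho=\<\cR e_{12},e_{34}\>.
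$$
We estimate $\sigma+2\rho$ from both sides. The Gauss equation gives
$K_{ij}=\<\a_{ii},\a_{jj}\>-\|\a_{ij}\|^2$ and
$\rho=\<\a_{13},\a_{24}\>-\<\a_{14},\a_{23}\>$. Since
$\<u,v\>\leq\frac14\|u+v\|^2$, we obtain
\begin{align}
\sigma+2\rho&=\<\a_{11}+\a_{22},\a_{33}+\a_{44}\>
-\|\a_{13}-\a_{24}\|^2-\|\a_{14}+\a_{23}\|^2\nonumber\\
&\leq4h^2-\|\a_{13}-\a_{24}\|^2 .\label{up}
\end{align}

For the lower bound, pair $\cR\xi=\mu\xi$ with $e_{12}$. This gives
$t\rho=K_{12}-\mu\geq k-\mu\geq0$, and hence
\begin{equation}\label{rho}
\rho\geq k-\mu .
\end{equation}
Now let $\omega$ be either $e_{13}-e_{24}$ or $e_{14}+e_{23}$. Then
$\omega$ is orthogonal to $\xi$, $\|\omega\|^2=2$,
$\omega\wedge\xi=0$ and $\xi\wedge\xi=-t\,\omega\wedge\omega$. So
\eqref{dec} applies to $\zeta=\xi+\sqrt t\,\omega$ and yields
$$
\mu(1+t^2)+t\<\cR\omega,\omega\>\geq k(1+t^2+2t).
$$
As $1+t^2\geq2t$ and $k\geq\mu$, it follows that
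$\<\cR\omega,\omega\>\geq4k-2\mu$. We add this inequality for the
two choices of $\omega$ and use the Bianchi identity
$\<\cR e_{13},e_{24}\>-\<\cR e_{14},e_{23}\>=\rho$, to get
$$
\sigma-2\rho\geq8k-4\mu .
$$
Together with \eqref{rho}, this gives $\sigma+2\rho\geq12k-8\mu$.
Comparison with \eqref{up} finishes the proof.
\end{proof}

\begin{corollary}\label{cor}
Suppose that $3\Km\geq h^2$ on $M^4$.
\vspace{1ex}

\noindent $(i)$ The curvature operator is nonnegative.
\vspace{1ex}

\noindent $(ii)$ If $M^4$ is K\"ahler with complex structure $J$,
then $3\Km=h^2$ and
\begin{equation}\label{J}
\a(JX,Y)=-\a(X,JY)\qquad\text{for all }X,Y.
\end{equation}
\end{corollary}

\begin{proof}
$(i)$ Suppose that $\mu<0$ is an eigenvalue, and write an eigenvector
as $e_{12}-te_{34}$ with $0\leq t\leq1$. Then $t>0$, since otherwise
$K_{12}=\mu<0$. Proposition~\ref{key} gives $\mu\geq0$, a
contradiction.

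$(ii)$ Let $X$ be a unit vector, and let $Y$ be a unit vector
orthogonal to $X$ and $JX$. The K\"ahler identity $R(JX,JY)=R(X,Y)$
says that $\cR(e_{12}-e_{34})=0$ for the basis
$(e_1,e_2,e_3,e_4)=(X,Y,JX,JY)$. Proposition~\ref{key}, with $t=1$
and $\mu=0$, gives $3\Km=h^2$ and $\a(X,JX)=\a(Y,JY)$. Replacing $Y$
by $JY$ changes the sign of the right-hand side. Hence $\a(X,JX)=0$,
and \eqref{J} follows by polarization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n=4$]
By Corollary~\ref{cor}$(i)$, Lemma~\ref{finite} and
Theorem~\ref{ham}, $M^4$ is diffeomorphic to a free isometric
quotient of $\Sf^4$, $\CP^2$ or $\Sf^2\times\Sf^2$. In the first
case $M^4$ is diffeomorphic to $\Sf^4$, because $M^4$ is oriented and
every element of $SO(5)$ fixes a point of $\Sf^4$.

In the other cases the universal cover $\pi\colon\tilde M\to M^4$ is
compact and has $b_2>0$, so it is K\"ahler by Section~3.1. We apply
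Corollary~\ref{cor}$(ii)$ to $\tilde F=F\circ\pi$, keeping the
notation $\a$ and $h$.
\vspace{1ex}

\noindent\emph{The metric.} The tensor
$\beta(X,Y,Z)=(\nabla^\perp_X\a)(Y,Z)$ is symmetric by the Codazzi
equation. Differentiating \eqref{J} shows that moving $J$ from one
argument of $\beta$ to another changes its sign. Thus
$$
\beta(JX,Y,Z)=-\beta(X,JY,Z)=\beta(X,Y,JZ)=-\beta(JX,Y,Z),
$$
and $\a$ is parallel. So $h$ is constant, and it is positive because
$\tilde M$ is compact. By the Gauss equation $\nabla R=0$. Hence
$\tilde M$ is a simply connected symmetric space with
$\Km=h^2/3>0$, and so has rank one. The only such spaces in
dimension four are the round spheres and the planes $\CP^2_r$
\cite{He}. Since $b_2>0$ and $\CP^2_r$ has $\Km=1/(3r^2)$, we have
$\tilde M=\CP^2_r$ with $r=1/h$. As $b_2=1$, the structure $J$ is the
standard one up to sign.
\vspace{1ex}

\noindent\emph{The immersion.} For a unit vector $X$, the Gauss
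equation and \eqref{J} give
$$
\|\a(X,X)\|^2=K(X\wedge JX)=\kappa^2,
$$
with $\kappa$ as in \eqref{chord}. Differentiating along the unit
sphere, we get $\<\a(X,X),\a(X,Y)\>=0$ for $Y\perp X$. That is, the
shape operator in the direction $\a(X,X)$ sends $X$ to $\kappa^2X$.
Let $\gamma$ be a unit speed geodesic and $q=\tilde F\circ\gamma$.
Then $q''=\a(\gamma',\gamma')$ and, since $\a$ is parallel,
$q'''=-\kappa^2q'$. The vectors $q'$ and $q''$ are orthogonal, of
lengths $1$ and $\kappa$, so $q$ traces a circle of radius
$1/\kappa$. Joining two points by a minimizing geodesic and using
\eqref{chord}, we find
$$
\|\tilde F(x)-\tilde F(y)\|=\frac2\kappa\sin\frac{\kappa\,d(x,y)}2
=\|g(x)-g(y)\|\qquad\text{for all }x,y\in\CP^2_r .
$$
A distance preserving map between subsets of Euclidean spaces extends
to an isometry of their affine spans. Therefore
$\tilde F=\iota\circ g$ for an affine isometric embedding
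$\iota\colon\R^8\to\R^N$. In particular $F\circ\pi$ is injective, so
$\pi$ is an isometry, and we may write $F=\iota\circ g$.

If $c>0$, the function $\|\iota(v)\|^2-1/c-\|v\|^2+r^2$ is affine in
$v$ and vanishes on the image of $g$, hence on all of $\R^8$. So for
every $c\geq0$ the round sphere $\iota(\Sf^7(r))$ lies in
$\Q_c^{4+m}$. The restriction $j$ of $\iota$ to $\Sf^7(r)$ is then an
umbilical inclusion with $f=j\circ g$. Finally, $3\Km=h^2=c+H^2$ is
the equality in \eqref{pinch}, and $r=1/\sqrt{c+H^2}$.
\end{proof}

\end{document}
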